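# Fractal dimensions and finite-size fluctuations of a driven oscillator coupled to independent Ising spins in random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven damped oscillator coupled to $N$ independent Ising spins in quenched random fields is a piecewise-smooth system with $N$ grazing singularities. Its long-time behavior for large $N$ has so far been studied numerically. We prove that every ergodic measure of positive entropy of the smooth thermodynamic limit is almost surely reproduced, with its entropy, Lyapunov exponents and dimension, by non-grazing hyperbolic sets of the finite system. In particular, the dimension of the finite-$N$ global attractor is asymptotically at least the Kaplan–Yorke dimension of an observable chaotic attractor of the limit. Near a generic stable periodic orbit, grazing changes the dynamics with probability of exact order $1/N$, and the Lyapunov exponent has Gaussian fluctuations of the anomalous size $\sqrt{\log N/N}$. It follows that the exponential self-averaging seen in simulations is not a general law of the model.

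## I. Introduction

A force produced by many small switching elements is usually replaced by its smooth average. This is easy to justify over finite times. Lyapunov exponents and fractal dimensions, however, involve infinite times and arbitrarily small distances, and for them the replacement can fail. In frozen gravitational $N$-body potentials, for example, the computed exponents do not approach those of the smooth potential [3].

Zech, Otto and Radons [1] examined this question for an oscillator coupled to independent spins in random fields. Their simulations indicate that grazing bifurcations disappear for large $N$, and that the attractor dimensions self-average and approach those of the smooth limit. They describe this convergence as exponential in $N$. For pairwise interacting spins they found that self-averaging can fail [2]. We know of no proof of the long-time convergence in either model.

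The obstacle is grazing. Each spin gives the stroboscopic map a square-root singularity [4,5]. The finite system is therefore not a $C^1$-small, or even Lipschitz, perturbation of its limit, and structural stability does not apply.

We show that each singularity acts only within a distance of order $N^{-2}$, far below the spacing $1/N$ of the switching thresholds. This gives three results.

* **Chaotic motion (Theorem 3, the main result).** For all parameter values, the positive-entropy dynamics of the limit survives with asymptotically no loss of entropy or dimension. If the limit has Lyapunov exponent $\lambda>0$ on a set of positive area, then the global attractors $\mathcal A_N$ satisfy $\liminf\dim_H\mathcal A_N\ge 1+\lambda/(\lambda+2\zeta)$ almost surely, where $\zeta$ is the damping ratio.
* **Periodic motion (Theorem 1).** A stable periodic orbit with nondegenerate turning points survives as the only local attractor with probability $1-O(1/N)$. This order is sharp.
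* **Fluctuations (Theorem 2).** The Lyapunov exponent of such an orbit obeys a central limit theorem with an explicit variance proportional to $\log N/N$.

We use Katok's horseshoes [6,7], the existence theorem for SRB measures [8], and a counting argument for forbidden words [9]. Passing to a subhorseshoe to avoid a bad set is a known device, see e.g. [10]. The new steps are the estimates of Secs. III B and III D, which control grazing uniformly in time although the orbit depends on the disorder.

Sec. II defines the model and Sec. III develops the estimates. Sec. IV contains the theorems and their consequences for self-averaging. Sec. V states what remains open.

## II. Model

### A. Oscillator and spins

The model of [1] is
$$\ddot q+2\zeta\dot q+q=\cos\Omega t+CM_N(q),\qquad M_N(q)=\frac1N\sum_{i=1}^N\operatorname{sgn}(q-a_i),\tag{1}$$
with $\zeta,\Omega>0$ and $C\neq0$. The *thresholds* $a_i$ are the negatives of the local fields. They are independent centered Gaussians with variance $R^2$ and density $p$. We put $T=2\pi/\Omega$ and $x=(q,\dot q)$.

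Solutions are taken in Filippov's sense, so $\operatorname{sgn}0$ may be any number in $[-1,1]$. They extend to all real times but need not be unique. Solutions bounded on $\mathbb R$ lie in a ball independent of $N$. Their values $x(0)$ form the global attractor $\mathcal A_N$.

A solution is *non-grazing* if it never meets a threshold at zero speed. It is then determined by its initial value. At each crossing, infinitesimal perturbations are multiplied by the saltation matrix [1,5]
$$\begin{pmatrix}1&0\\ 2C/(N|\dot q|)&1\end{pmatrix}.\tag{2}$$

### B. Thermodynamic limit

The limit equation is
$$\ddot q+2\zeta\dot q+q=\cos\Omega t+CM(q),\qquad M(q)=\operatorname{erf}\frac{q}{\sqrt2R}.\tag{3}$$
Its time-$T$ map $P$ is an analytic diffeomorphism with Jacobian $e^{-2\zeta T}$. We write $Y(t,s)$ for the propagator of the linearization of (3) along a given solution. We also put $E_N=M_N-M$, with supremum norm $\|E_N\|$.

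Throughout, $N$ is large. The letter $c$ denotes positive constants independent of $N$ and of the disorder. Almost sure statements hold for any joint law of the samples for different $N$, unless stated otherwise.

## III. Method

### A. Typical disorder and turning points

Call the disorder *typical* if

* (T1) $\|E_N\|\le N^{-5/12}$;
* (T2) no interval of length $N^{-13/12}$ contains more than 36 thresholds.

By the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality [11], (T1) fails with probability at most $2e^{-N^{1/6}/2}$. A union bound shows that (T2) fails with probability at most $cN(N^{-1/12})^{36}=cN^{-2}$. Lemmas 1–4 concern typical disorder. They remain true if the bounds $N^{-5/12}$ and 36 are doubled.

A compact $P$-invariant set $\Lambda$ is *regular* if $\dot{\bar q}$ and $\ddot{\bar q}$ never vanish together along the solutions $\bar q$ of (3) through it. We call these *reference solutions*. By compactness there are $\tau_0<T/2$ and $\kappa_0>0$ with the following properties. The intervals $I_j=[t_j-\tau_0,t_j+\tau_0]$ around the turning times $t_j$ of $\bar q$ are disjoint. On them $|\ddot{\bar q}|\ge2\kappa_0$, and outside them $|\dot{\bar q}|\ge2\kappa_0$.

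A solution $q$ of (1) *follows* $\bar q$ at step $n$ if $|x(nT)-\bar x(nT)|\le\delta$, for a small fixed $\delta$. By Gronwall's inequality, positions, velocities and accelerations then differ by at most $c(\delta+\|E_N\|)$ on $[(n-1)T,(n+2)T]$. Thus $q$ has exactly one turning point in each $I_j$ in this range, and no others.

The *turning value* $y_j$ is the maximum or minimum of $q$ on $I_j$. On $I_j$, the quantities $|q-y_j|$, $\dot q^2$ and the squared time from the turning point are comparable. In particular, $q$ spends time at most $c\sqrt s$ per period in any interval of length $s$.

The *gap* $\Delta_n$ is the least distance between a threshold and a value $y_j$ for which $I_j$ meets $[nT,(n+1)T]$.

### B. Separation of neighboring solutions

Let $q$ and $\tilde q$ follow the same reference solution at step $n$. We allow $\tilde q$ to belong to another typical disorder, with magnetization $M_N^*$. The symbols $E_N$ and $\Delta_n$ refer to $q$. Put
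$$w=\tilde q-q,\quad W=(w,\dot w),\quad r=\max_{[nT,(n+1)T]}|W|,\quad \sigma=\int_{nT}^{(n+1)T}|M_N^*(\tilde q)-M_N(\tilde q)|\,dt .$$

**Lemma 1.** *For every interval $I\subset[nT,(n+1)T]$ and every $\phi\in C^1(I)$,*
$$\Big|\int_I\phi\,[E_N(\tilde q)-E_N(q)]\,dt\Big|\le c\|\phi\|_{C^1}\,r\Big(N^{-1/12}+\frac1{N\sqrt{\max(r,\Delta_n)}}\Big).\tag{4}$$

*Proof.* Let $\|\phi\|_{C^1}=1$ and $\kappa=N^{-1/6}$. If $r\ge\kappa^2$, then (T1) gives (4). Otherwise split $I$ into the parts $|\dot q|\ge\kappa$ and $|\dot q|<\kappa$. Each consists of boundedly many intervals.

On the fast part, $q_\theta=q+\theta w$ satisfies $|\dot q_\theta|\ge\kappa/2$ and $|\ddot q_\theta|\le c$ for $0\le\theta\le1$. For smooth $E$,
$$E(\tilde q)-E(q)=\int_0^1\frac{w}{\dot q_\theta}\,\frac{d}{dt}E(q_\theta)\,d\theta .$$
Integration by parts in $t$ bounds the contribution by $cr\kappa^{-2}\|E\|$. By mollification this also holds for $E_N$, where it gives $crN^{-1/12}$.

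A slow interval has length at most $c\kappa$, and on it $q$ is within $c\kappa^2$ of a turning value $y$. The function $M$ contributes at most $c\kappa r$. Spin $i$ contributes only while $|q-a_i|\le r$. This requires $u_i=|a_i-y|\le c\kappa^2$, and it lasts at most $cr/\sqrt{\max(r,u_i)}$. By (T2), each range $ms\le u_i\le(m+1)s$ with $s=N^{-13/12}$ contains at most 72 thresholds. The spins therefore contribute at most
$$\frac{cr}N\Big(\frac1{\sqrt{\max(r,\Delta_n)}}+\sum_{1\le m\le c\kappa^2/s}\frac1{\sqrt{ms}}\Big).$$
The sum is at most $c\kappa/s=cN^{11/12}$. ∎

Variation of constants and Lemma 1 give, for $t',t\in[nT,(n+1)T]$,
$$W(t)=Y(t,t')W(t')+C\!\int_{t'}^tY(t,s)e_2\,[M_N^*(\tilde q)-M_N(\tilde q)]\,ds+\mathcal R,\tag{5}$$
$$|\mathcal R|\le cr\Big(\delta+N^{-1/12}+\frac1{N\sqrt{\max(r,\Delta_n)}}\Big).$$
Here $e_2=(0,1)^{\mathsf T}$, and the term $\delta$ accounts for the Taylor remainder of $M$. Write $W_n=W(nT)$ and $J_n=DP(\bar x(nT))$.

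**Lemma 2.** *Given $\eta>0$, there are $\delta$ and $A$ such that*
$$|W_{n+1}-J_nW_n|\le\eta|W_n|+c(\sigma+N^{-2}),\qquad r\le c(|W_n|+\sigma+N^{-2}).\tag{6}$$
*If $\Delta_n\ge AN^{-2}$, the terms $N^{-2}$ can be omitted.*

*Proof.* We always have $\sqrt r/N\le A^{-1/2}r+A^{1/2}N^{-2}$. If $\Delta_n\ge AN^{-2}$, we also have $r/(N\sqrt{\Delta_n})\le A^{-1/2}r$. Insert either bound in (5), take $\delta$ small and $A$ large, and absorb the multiples of $r$. ∎

Call a solution *safe* if $\Delta_n\ge AN^{-2}$ for all $n$. Only one of the two solutions needs to be safe for the improved bound. Letting $W_n\to0$ shows that the one-period tangent maps of a safe solution lie within $\eta$ of $J_n$. If a crossing falls on a sampling time, shift that time slightly.

### C. Shadowing

Let $\Lambda$ also be hyperbolic. Assume that, up to constant factors, $DP^n$ stretches the unstable direction $E^u$ by at least $e^{(\chi_u-\epsilon)n}$ and shrinks the stable direction $E^s$ to at most $e^{-(\chi_s-\epsilon)n}$. Here $2\epsilon<\chi_u,\chi_s$. A linearly stable periodic orbit is allowed, with all unstable terms omitted. The next lemma is standard.

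**Lemma 3.** *Let $\eta$ be small, and suppose $|W_{n+1}-J_nW_n|\le\eta|W_n|+b$ for $-n_-\le n<n_+$. Then*
$$|W_0|\le c\big(e^{-(\chi_u-2\epsilon)n_+}|W_{n_+}|+e^{-(\chi_s-2\epsilon)n_-}|W_{-n_-}|+b\big).\tag{7}$$
*If $b=0$, and $\|DP^n\|\le ce^{(\chi_u+\epsilon)n}$ and $\|DP^{-n}\|\le ce^{(\chi_s+\epsilon)n}$ on $\Lambda$, then also*
$$|W_{n_+}|\le ce^{(\chi_u+2\epsilon)n_+}|W_0|,\qquad |W_{-n_-}|\le ce^{(\chi_s+2\epsilon)n_-}|W_0|.\tag{8}$$

*Proof.* Let $f_n$ be the bracket in (7) with $n_\pm$ in the exponents replaced by $n_\pm\mp n$, and let $Q=\max_n|W_n|/f_n$. Solve for the unstable component backward from $n_+$, and for the stable component forward from $-n_-$. Summing geometric series gives $Q\le c+c\eta Q$, which proves (7). The bounds (8) are the discrete Gronwall inequality. ∎

Fix $\eta$ accordingly, and then $\delta$ and $A$. A *shadow* of $\bar q$ is a solution of (1) that follows $\bar q$ at every step.

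**Lemma 4.** *Every reference solution has a shadow, and a periodic one has a shadow of the same period. Every shadow is within $c\|E_N\|$ of its reference. Two shadows of one reference are within $c(\sup_n\sigma+N^{-2})$ of each other. For a given disorder, a safe shadow is the only shadow.*

*Proof.* Mollify $E_N$, and let $P'$ be the resulting time-$T$ map, so that $|P'-P|\le c\|E_N\|$. Send a sequence $(z_n)$ to the unique bounded solution $(z_n')$ of
$$z'_{n+1}-J_nz'_n=P'(\bar x(nT)+z_n)-P(\bar x(nT))-J_nz_n .$$
This map is continuous in the product topology. For a suitable $c$ it preserves the compact convex set $\sup_n|z_n|\le c\|E_N\|$. It also preserves the periodic sequences if $\bar q$ is periodic.

The Schauder–Tychonoff theorem gives a fixed point. Remove the mollification by the Arzelà–Ascoli theorem. The limit follows $\bar q$, so it spends zero time on thresholds and solves (1).

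The other claims follow from (7) with $n_\pm\to\infty$. Apply it to $x-\bar x$ with $b=c\|E_N\|$, and to the difference of two shadows using Lemma 2. ∎

### D. Probability of grazing

Turning values fluctuate by about $N^{-1/2}$ and depend on all thresholds. They nevertheless avoid the thresholds as independent points would, down to the scale $N^{-2}$.

**Lemma 5.** *Let $l\in\{1,2\}$ and $\rho\ge N^{-2}$. For each $j\le l$, fix a reference solution, one of its turning points, and a spin $i_j$, the spins being distinct. Consider the event that the disorder is typical and that, for each $j$, some shadow has the chosen turning value within $\rho$ of $a_{i_j}$. This event has probability at most $(c\rho)^l$.*

*Proof.* The condition on shadows is closed by Arzelà–Ascoli, so the event is measurable. Freeze all other thresholds. Take two values of $(a_{i_j})_{j\le l}$ for which the event occurs, and let $s$ be their distance in the maximum norm.

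The two magnetizations differ by at most $4/N$, and only on $l$ intervals of length at most $s$. Hence $\sigma\le c\sqrt s/N$. By Lemma 4, corresponding turning values differ by at most $c(\sqrt s/N+N^{-2})$. Therefore
$$s\le2\rho+c\sqrt s/N+cN^{-2},$$
which forces $s\le c\rho$. The admissible values thus lie in a cube of side $c\rho$, and $p$ is bounded. ∎

## IV. Results

### A. Periodic dynamics

Let $\bar q$ be a regular solution of (3) with period $\tau=kT$. Assume that both eigenvalues of its monodromy matrix $\mathsf Y$ lie inside the unit circle. Put $g(t)=Y(t+\tau,t)_{12}$.

**Theorem 1.**

*(a) With probability at least $1-c/N$, Eq. (1) has a non-grazing, linearly stable, $\tau$-periodic solution $q_N$. It attracts exponentially all solutions starting in a neighborhood of $\bar x(0)$ that does not depend on $N$.*

*(b) Suppose that $\bar q$ attains its maximum at only one time $t_0$ per period, and that $g(t_0)\ne0$. Then, with probability at least $1/(cN)$, Eq. (1) has a non-grazing periodic saddle within $cN^{-5/12}$ of $\bar q$.*

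*Proof.* (a) Apply Lemma 5 with $\rho=AN^{-2}$, and sum over the $N$ spins and the finitely many turning points. The periodic shadow $q_N$ is then safe with probability at least $1-c/N$.

By Lemma 2 and (7), any other solution satisfies $|W_n|\le ce^{-(\chi_s-2\epsilon)n}|W_0|$ as long as it follows $\bar q$. If $|W_0|$ is below a fixed constant, induction shows that it follows $\bar q$ forever. The same bound holds for infinitesimal perturbations.

(b) Freeze spin $N$ by setting $a_N=+\infty$. With probability $1-o(1)$ this system is typical and, by Lemma 5, has a periodic shadow $q^0$ with all gaps at least $N^{-3/2}$. Let $y^0$ be its maximum. Now restore the spin at $a_N=y^0+N^{-2}\xi$, with $\xi$ bounded.

By (T2), we can choose a time $t_*=t_0-\tau_0+o(1)$ at which $q^0$ is at least $N^{-3/2}$ from every threshold. Use the coordinates $z=N^2Y(t_0,t_*)\,(x(t_*)-x^0(t_*))$, and put $\alpha=|\ddot{\bar q}(t_0)|$.

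For bounded $z$ we have $r\le cN^{-2}+c\sigma$ and $\sigma\le cN^{-1}\sqrt{r+N^{-2}}$, so $r=O(N^{-2})$. In (5) we may take $\delta=cN^{-5/12}$, so $\mathcal R=o(N^{-2})$. The solution has maximum $y^0+N^{-2}(z_1+o(1))$. It therefore stays above $a_N$ for the time
$$N^{-1}\big(2\sqrt{2(z_1-\xi)_+/\alpha}+o(1)\big),$$
during which it feels the extra force $2C/N$. Hence the time-$\tau$ map converges, locally uniformly, to the Nordmark map
$$z\mapsto\mathsf Y_0\big(z+\beta\sqrt{(z_1-\xi)_+}\,e_2\big),\qquad \mathsf Y_0=Y(t_0+\tau,t_0),\quad \beta=4\sqrt2\,C/\sqrt\alpha .\tag{9}$$

The convergence is $C^1$ on compact subsets of $\{z_1>\xi\}$. Indeed, the two saltation matrices of spin $N$ each have off-diagonal entry $\beta/(4\sqrt{z_1-\xi})+o(1)$. Before, between and after these crossings, (5) shows that the tangent propagator tends to $Y$.

For $u>0$, the point $z=\beta\sqrt u\,(I-\mathsf Y_0)^{-1}\mathsf Y_0e_2$ is fixed by (9) when $\xi=z_1-u$. The derivative there has determinant $e^{-2\zeta\tau}$ and trace $\operatorname{tr}\mathsf Y+\beta g(t_0)/(2\sqrt u)$. For small $u$ this point is a saddle. It persists for all $\xi$ in a fixed interval and all large $N$. Since $p>0$, this construction succeeds on an event $G_N$ of probability at least $1/(cN^2)$.

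Define $G_i$ in the same way for spin $i$. On $G_i$, some shadow has its maximum within $cN^{-2}$ of $a_i$ and at least $N^{-3/2}/2$ from every other threshold. Any two shadows are within $cN^{-2}$ of each other, so the $G_i$ are disjoint. Summing over $i$ proves (b). ∎

### B. Fluctuations of the Lyapunov exponent

Let $t_j$ be the turning times of $\bar q$ in one period. Put $\bar y_j=\bar q(t_j)$, $\alpha_j=|\ddot{\bar q}(t_j)|$ and $g_j=g(t_j)$. Let $\mathsf Y_N$ be the monodromy matrix of $q_N$.

**Theorem 2.** *If the $\bar y_j$ are distinct, then in distribution*
$$\sqrt{\frac N{\log N}}\,\big(\operatorname{tr}\mathsf Y_N-\operatorname{tr}\mathsf Y\big)\to\mathcal N(0,s^2),\qquad s^2=8C^2\sum_j\frac{p(\bar y_j)\,g_j^2}{\alpha_j}.\tag{10}$$
*If $\mathsf Y$ has real eigenvalues with $|m_1|>|m_2|$, the largest Lyapunov exponent obeys the same law with variance $s^2/[\tau^2(m_1-m_2)^2]$.*

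For nonreal eigenvalues, both exponents of $q_N$ equal $-\zeta$ with probability tending to one.

*Proof.* Since $\det\mathsf Y_N=e^{-2\zeta\tau}$, the statements on exponents follow from (10). Put $L=(\log N)^{1/8}$. We write $O_P$ and $o_P$ for bounds in probability, and call a term *negligible* if it is $o_P(\sqrt{\log N/N})$. We use three facts.

* By DKW and Lemma 4, $\|E_N\|$, $q_N-\bar q$ and its first two derivatives are $O_P(N^{-1/2})$.
* By Lemma 5, all gaps exceed $u_*=1/(LN)$ with probability tending to one.
* By Bernstein's inequality on a grid of mesh $1/N$, with probability tending to one and uniformly on bounded sets,
$$|E_N(a)-E_N(a')|\le c\big(\sqrt{|a-a'|\log N/N}+\log N/N\big).\tag{11}$$

*Step 1: linearization.* Summing over crossing times $t_c$, define
$$Z(t)=\sum_{0<t_c\le t}\frac{2}{N|\dot q_N(t_c)|}-\int_0^tM'(\bar q)\,dt' .$$
The variational equation is $\ddot w+2\zeta\dot w+(1-CM'(\bar q))w=Cw\dot Z$. Pass to the variables $(w,\dot w-CZw)$, the usual quasi-derivative substitution for delta potentials. The equation becomes an ordinary linear system whose coefficients are polynomials in $Z$. So $\mathsf Y_N$ is analytic in $Z$ for the supremum norm, and first-order perturbation theory gives
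$$\operatorname{tr}\mathsf Y_N-\operatorname{tr}\mathsf Y=C\int_0^\tau g\,dZ+O(\|Z\|^2).\tag{12}$$

Cut the period at the turning times of $q_N$ and at fixed times between them. Consider a piece adjacent to a maximum $y$; minima are symmetric. Use the depth $u=y-q_N$ as variable, and put $H_y(u)=E_N(y)-E_N(y-u)$. On this piece, $dZ=dH_y(u)/|\dot q_N|$, up to a measure of total variation $O_P(N^{-1/2})$.

For $u\le N^{-1/2}$, take absolute values. By (11) there are at most $c(Nu+\log N)$ thresholds of depth at most $u$, and none of depth below $u_*$. This part contributes $O(N^{-1/4})$ to $Z$. For larger $u$, integration by parts gives $cN^{1/4}\|E_N\|$. Thus $\|Z\|^2=O_P(N^{-1/2})$ is negligible.

*Step 2: the singular part.* We have $\frac d{du}(\dot q_N^2/2)=\alpha_j+O(\|E_N\|+\sqrt u)$. Therefore
$$\frac{g}{|\dot q_N|}=\frac{g_j}{\sqrt{2\alpha_ju}}+\psi(u),\qquad |\psi|+u|\psi'|\le c\big(1+\|E_N\|u^{-1/2}\big).$$
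For $u\ge u_*$ the last bound is $O_P(\sqrt L)$. Integrate $\int\psi\,dH_y$ by parts on this range. Use (11) for $u\le1/\log N$, and $|H_y|\le2\|E_N\|$ beyond. The result is $O_P(\sqrt L\,N^{-1/2}\log\log N)$, which is negligible. The range $u<u_*$ contains no thresholds and is negligible too.

Each turning point has two adjacent pieces. Up to negligible terms, (12) thus equals
$$\sum_j\frac{2Cg_j}{\sqrt{2\alpha_j}}V_j,\qquad V_j=\int_{\bar y_j-d}^{y_j}\frac{dE_N(a)}{\sqrt{y_j-a}}.\tag{13}$$
Here $y_j$ are the turning values of $q_N$, and $d$ is a small constant that makes the ranges disjoint.

*Step 3: decoupling $y_j$ from the thresholds.* Put $\ell=LN^{-1/2}$, $\ell'=L^2/N$ and $U_j=[\bar y_j-\ell,\bar y_j+\ell]$. Form a second disorder by redrawing each threshold in $U_j$ from the Gaussian law conditioned on $U_j$. It has the original law. Let $y_j^*$ be its turning values, and $\mathcal F$ the $\sigma$-field it generates.

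The difference $M_N^*-M_N$ vanishes outside the $U_j$. Inside them it is $O_P(\sqrt{\ell/N})$, by DKW. The time spent in the $U_j$ is $O(\sqrt\ell)$ per period. Lemma 4 therefore gives $y_j-y_j^*=O_P(L/N)$.

Split $V_j$ at $\bar y_j-\ell$ and at $y_j^*-\ell'$ into an outer part, an inner part and a core. Given $\mathcal F$, the original thresholds in $U_j$ are independent with the conditioned law. Their number is $n_j=\mathbb En_j+O_P(\sqrt{N\ell})$.

The core contains $O_P(L^2)$ thresholds, each at least $u_*$ from $y_j$. It contributes $O_P(L^{5/2}N^{-1/2})$, which is negligible.

In the outer integrand, replace $y_j$ by $y'=\bar y_j$. In the inner integrand, replace it by $y'=y_j^*$. Let $u_1$ be the least depth below $y'$, equal to $\ell$ or $\ell'$ respectively. In both cases $|y_j-y'|/u_1=O_P(1/L)$. The change of the kernel is at most $c|y_j-y'|u^{-3/2}$, and its derivative is at most $c|y_j-y'|u^{-5/2}$.

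In the outer case, binomial variances give $\mathbb E|H_{y'}(u)|\le c\sqrt{u/N}$. In the inner case they give $\mathbb E(|H_{y'}(u)|\mid\mathcal F)\le O_P(1)\sqrt{u/N}$, uniformly in $u$. Integration by parts now bounds both replacement errors by $O_P(N^{-1/2}/L)$.

*Step 4: the limit law.* The outer parts are now $\mathcal F$-measurable centered sums of independent terms. Their variances are asymptotic to
$$\frac{4p(\bar y_j)}N\log\frac1\ell\sim\frac{2p(\bar y_j)\log N}{N},$$
and their covariances are $O(1/N)$.

Given $\mathcal F$, the inner parts are mutually independent sums of independent terms. Their conditional means are $O_P(N^{-1/2})$. Their conditional variances are asymptotic in probability to
$$\frac{4p(\bar y_j)}N\log\frac{\ell}{\ell'}\sim\frac{2p(\bar y_j)\log N}N .$$

All summands are $O(N^{-1/2}/L)$, so Lindeberg's theorem applies to both families. The conditional limit does not depend on $\mathcal F$, so the two limits are independent. Hence the $\sqrt{N/\log N}\,V_j$ converge jointly to independent centered Gaussians with variances $4p(\bar y_j)$. Insert this in (13). ∎

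### C. Fractal dimensions of chaotic sets

Let $\mu$ be an ergodic $P$-invariant probability measure with entropy $h>0$ and largest Lyapunov exponent $\lambda$, both per unit time. Ruelle's inequality gives $\lambda\ge h$, and the other exponent is $-\lambda-2\zeta$. By Young's formula [12], the dimension of $\mu$ is
$$D(\mu)=h\Big(\frac1\lambda+\frac1{\lambda+2\zeta}\Big).\tag{14}$$

**Theorem 3.** *Almost surely, for all large $N$, there are compact invariant sets $\Lambda_N\subset\mathcal A_N$ of the time-$T$ dynamics that are uniformly hyperbolic and consist of non-grazing solutions. As $N\to\infty$:*

1. *their Hausdorff and box-counting dimensions tend to $D(\mu)$;*
2. *their topological entropy per unit time tends to $h$;*
3. *the Lyapunov exponents of their orbits tend uniformly to $\lambda$ and $-\lambda-2\zeta$;*
4. *all their invariant probability measures tend weakly to $\mu$, and $\Lambda_N\to\operatorname{supp}\mu$ in the Hausdorff metric.*

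No nondegeneracy of the turning points is assumed. We need one counting lemma, a special case of the results in [9].

**Lemma 6.** *Over $K$ letters, forbid at most a fraction $1/(e\ell)$ of the words of length $\ell\ge2$. The resulting subshift has entropy at least $\log K+\log(1-1/\ell)$.*

*Proof.* Let $v_n$ count the allowed words of length $n$, let $F$ be the number of forbidden words, and put $\theta=K(1-1/\ell)$. We show $v_{n+1}\ge\theta v_n$ by induction. This is clear for $n+1<\ell$. Otherwise
$$v_{n+1}\ge Kv_n-Fv_{n+1-\ell}\ge(K-F\theta^{1-\ell})v_n\ge\theta v_n,$$
because $(1-1/\ell)^{\ell-1}\ge1/e$. ∎

*Proof of Theorem 3.* Put $\mathsf h=hT$, $\chi_u=\lambda T$ and $\chi_s=(\lambda+2\zeta)T$. Fix a small $\epsilon>0$ and a weak neighborhood $\mathcal V$ of $\mu$. Cutting off the vector field outside an absorbing disk makes $P$ a $C^\infty$ diffeomorphism of the sphere.

*Step 1: a horseshoe of the limit.* We use Katok's approximation theorem in the form of [7], which applies to any ergodic hyperbolic measure of a $C^2$ diffeomorphism. It gives a horseshoe $\Lambda^0$ with these properties:

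* it is $\epsilon$-close to $\operatorname{supp}\mu$, and its invariant measures lie in $\mathcal V$;
* its entropy exceeds $\mathsf h-\epsilon$;
* its uniform expansion and contraction rates are within $\epsilon$ of $\chi_u$ and $\chi_s$.

A horseshoe is conjugate to a subshift of finite type. Concatenate long loops at one vertex, discarding some if necessary. This gives a *block*: an embedding $\pi:\{1,\dots,K\}^{\mathbb Z}\to\Lambda^0$ that conjugates the shift to $P^k$, with $|k^{-1}\log K-\mathsf h|<\epsilon$.

Since $\pi$ is an embedding, nearby points have the same central symbol, and long common central words give nearby points. Applying Lemma 3 to the difference of two orbits yields:

* (G1) If two sequences agree on $[-n_-,n_+]$, their images are within $c(e^{-(\chi_u-2\epsilon)kn_+}+e^{-(\chi_s-2\epsilon)kn_-})$.
* (G2) If the images are within $r$, the sequences agree on $[-n_-,n_+]$, where
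$$n_+=\frac{\log(1/r)}{(\chi_u+2\epsilon)k}-c,\qquad n_-=\frac{\log(1/r)}{(\chi_s+2\epsilon)k}-c .$$

*Step 2: arcs are thin.* Let $\nu$ be the uniform Bernoulli measure of a block. We claim that there is $\gamma>0$ such that, for all $\Gamma$ in a $C^1$-compact family of regularly parametrized arcs,
$$\nu\{\omega:\operatorname{dist}(\pi\omega,\Gamma)\le r\}\le cr^\gamma .\tag{15}$$

Cut the arcs into boundedly many nearly straight pieces. Cut the block into cylinders on which $E^u$ and $E^s$ are nearly constant. On each cylinder, each piece is uniformly transversal to $E^u$ or to $E^s$.

In the first case, two points of the cylinder with the same past lie on one local unstable curve. If both are within $r$ of the piece, they are within $cr$ of each other. By (G2) they share at least $c^{-1}\log(1/r)-c$ future symbols. Past and future are independent under $\nu$, so (15) follows. The second case is symmetric.

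*Step 3: removing degenerate turning points.* These lie on the analytic curve $\dot q=0$, $q-CM(q)=\cos\Omega t$. Take its bounded part with $0\le t\le kT$ and transport it to time zero by the flow.

The result is covered by finitely many regular $C^1$ arcs. Indeed, a compact part of an analytic curve has finitely many analytically parametrized branches, and the tangent of a nonconstant branch has one-sided limits everywhere.

Forbid the words of length $2m+1$ whose central cylinder meets these arcs. By (G1) and (15), their fraction is exponentially small in $m$. For a large fixed $m$, Lemma 6 leaves a subshift of finite type with entropy greater than $k(\mathsf h-\epsilon)$.

Choose a new block inside this subshift, keeping the names $\pi,K,k,\nu$. The union $\Lambda$ of its first $k$ iterates is regular and hyperbolic. So Sec. III applies to $\Lambda$, with $\delta$ small enough to distinguish central symbols.

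*Step 4: removing grazing.* Now let $m=\lceil c_1\log N\rceil$. If $c_1$ is large, (6) and (7) give a constant $c_2$ with the following property. Shadows of two sequences with the same central word of length $2m+1$ differ by at most $c_2N^{-2}$ on $[-2T,(k+2)T]$.

For each word, fix a sequence that has it as central word. Call the word *bad for spin $i$* if a shadow of this sequence has a turning value within $(A+c_2)N^{-2}$ of $a_i$. Here only turning intervals inside $[-2T,(k+2)T]$ count. Let $X_i$ be the fraction of such words, set to zero if the disorder is not typical. Averaging Lemma 5 over words and pairs of words gives
$$\mathbb EX_i\le cN^{-2},\qquad \mathbb EX_iX_j\le cN^{-4}\quad(i\ne j).$$

There is also a deterministic bound. If a word is bad for spin $i$, its reference solution has a turning value within $cN^{-5/12}$ of $a_i$. Its whole cylinder then lies within $cN^{-5/12}$ of the set obtained by transporting
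$$\{(t,q,\dot q)=(t,a_i,0):\ -2T\le t\le(k+2)T,\ \ |\cos\Omega t-a_i+CM(a_i)|\ge\kappa_0\}$$
to time zero. The acceleration does not vanish there, so this set is covered by boundedly many regular arcs from a compact family. By (15), $X_i\le cN^{-\gamma'}$ with $\gamma'=5\gamma/12$.

Consequently,
$$\mathbb E\Big(\sum_iX_i\Big)^2\le cN^{-1-\gamma'}+cN^{-2}.$$
The probability that $\sum_iX_i>1/[e(2m+1)]$ is at most $c\log^2N$ times this bound, and hence is summable in $N$. The probability of atypical disorder is summable too.

By Borel–Cantelli and Lemma 6, almost surely for large $N$, the subshift $\Sigma_N$ that avoids all bad words has entropy greater than $k(\mathsf h-\epsilon)$. Every sequence in $\Sigma_N$ has a safe shadow, which is unique by Lemma 4.

*Step 5: the invariant set.* Let $\pi_N(\omega)$ be the state of this shadow at time zero. Let $\Lambda_N$ be the union of the first $k$ iterates of $\pi_N(\Sigma_N)$.

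For safe shadows, (6) holds without its additive term. Thus (7) gives (G1) for $\pi_N$. Likewise, (8) shows that two shadows starting within $r$ stay close for the times in (G2). Their reference solutions then stay close as well, so (G2) holds for $\pi_N$.

Hence $\pi_N$ is an embedding that conjugates the shift to the time-$kT$ map. The entropy of $\Lambda_N$ per period is therefore within $\epsilon$ of $\mathsf h$. By Lemma 2 the time-$T$ map is locally bi-Lipschitz on $\Lambda_N$, so $\Lambda_N$ and $\pi_N(\Sigma_N)$ have the same dimensions.

Covering by cylinders and using (G1) gives
$$\overline{\dim}_B\Lambda_N\le(\mathsf h+\epsilon)\Big(\frac1{\chi_u-2\epsilon}+\frac1{\chi_s-2\epsilon}\Big).$$
For the lower bound, take the Parry measure on a component of $\Sigma_N$ of maximal entropy. It gives each cylinder of length $n$ mass at most an $N$-dependent constant times $e^{-nk(\mathsf h-\epsilon)}$. By (G2) and the mass distribution principle,
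$$\dim_H\Lambda_N\ge(\mathsf h-\epsilon)\Big(\frac1{\chi_u+2\epsilon}+\frac1{\chi_s+2\epsilon}\Big).$$

The tangent maps on $\Lambda_N$ are within $\eta$ of $J_n$. For small $\eta$, persistence of exponential dichotomies [13] and (8) give uniform hyperbolicity, with rates within $2\epsilon$ of $\chi_u$ and $\chi_s$.

Finally, each invariant measure on $\Lambda_N$ lifts to $\Sigma_N\times\mathbb Z_k$. Replacing shadows by their references moves points by at most $cN^{-5/12}$ and produces an invariant measure on $\Lambda^0$, which lies in $\mathcal V$.

Carry out this construction for a sequence $\epsilon\to0$ with shrinking $\mathcal V$, and choose a slow diagonal sequence. ∎

By the variational principle, the finite systems asymptotically retain at least the full topological entropy of the limit, for all parameter values. For observable chaos we obtain the dimension computed in [1].

**Corollary 1.** *Suppose that the upper Lyapunov exponent of (3) equals $\lambda>0$ on a set of initial conditions of positive area. Then, almost surely, there are sets $\Lambda_N$ as in Theorem 3 with*
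$$\liminf_{N\to\infty}\dim_H\mathcal A_N\ \ge\ \lim_{N\to\infty}\dim_H\Lambda_N=1+\frac\lambda{\lambda+2\zeta}=D_{\rm KY}.$$

*Proof.* Burguet [8, Theorem 1] proved that, for a $C^\infty$ surface diffeomorphism, almost every point with positive upper exponent lies in the basin of an ergodic SRB measure with the same exponent. An SRB measure satisfies $h=\lambda$ [14]. Apply Theorem 3 and (14). ∎

For $\zeta=0.05$, $\Omega=1$, $R=1.7$ and $C=3.5$, the simulations of [1] give $D_{\rm KY}\approx1.54$. Positivity of $\lambda$ at these particular values is their numerical finding and is not proved here.

### D. Self-averaging

Theorem 1 determines the exact order of the variance of the dimension in an open range of parameters.

**Corollary 2.** *Let $\bar q$ be $T$-periodic, satisfy the assumptions of Theorem 1(b), and attract all solutions of (3). Then the mean and the variance of $\dim_H\mathcal A_N$ lie between $1/(cN)$ and $c/N$. If the disorder is drawn independently for each $N$, then almost surely $\dim_H\mathcal A_N\ge1$ for infinitely many $N$, although the limit attractor is a point.*

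*Proof.* A fixed iterate of $P$ maps the ball containing all bounded solutions well inside the neighborhood of Theorem 1(a). By Gronwall's inequality, so does the finite system for typical disorder. Hence $\mathcal A_N$ is a single point with probability at least $1-c/N$.

With probability at least $1/(cN)$, it contains an arc of the unstable manifold of a saddle. Its dimension is then between 1 and 2. This proves the moment bounds. The last claim is the second Borel–Cantelli lemma. ∎

The assumptions hold for $\zeta=0.05$, $\Omega=1$, any $R$, and small $C\ne0$. In that case $P$ is a contraction in a suitable norm, and $\bar q$ is close to a sinusoid. Moreover, $g$ is close to $e^{-\zeta T}\sin(\omega T)/\omega\neq0$, where $\omega=\sqrt{1-\zeta^2}$. So the lower bound in Corollary 1 has no general almost sure counterpart from above.

Exponential self-averaging is also strongly constrained at chaotic parameters. We use the change-of-measure idea of Chayes, Chayes, Fisher and Spencer [15]. Let $D_N$ be any function of the thresholds, such as a measured dimension. Suppose that $\mathbb E_R(D_N-d_N)^2\le e^{-\gamma N}$ for some numbers $d_N$. For $R'^2<2R^2$, the Cauchy–Schwarz inequality and a Gaussian integral give
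$$\mathbb E_{R'}|D_N-d_N|\le e^{-\gamma N/2}\Big(\frac{R^2}{R'\sqrt{2R^2-R'^2}}\Big)^{N/2}.$$
The right side tends to zero for all $R'$ near $R$. Exponential self-averaging at a single value of $R$ would therefore force the limiting dimension to be exactly constant on an interval of disorder strengths.

## V. Conclusion

Grazing in the many-spin oscillator is confined to distances of order $N^{-2}$. As a result, every positive-entropy state of the thermodynamic limit is approximated by hyperbolic sets of the finite system, with the correct dimension, entropy and exponents. For generic stable periodic motion, grazing matters with probability of order $1/N$, and the turning points produce fluctuations of size $\sqrt{\log N/N}$.

Two parts of the numerical picture in [1] remain unproved. We have no upper bound in probability for the dimension of the whole attractor at chaotic parameters. We have also not shown that a Lebesgue-typical trajectory of the finite system has the same statistics as the orbits in $\Lambda_N$. Both questions require control of the orbits that our construction removes.

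## References

[1] P. Zech, A. Otto and G. Radons, Phys. Rev. E **101**, 042217 (2020); arXiv:2006.12588.

[2] P. Zech, A. Otto and G. Radons, *The dynamics of a driven harmonic oscillator coupled to pairwise interacting Ising spins in random fields*, arXiv:2006.12429.

[3] H. E. Kandrup and I. V. Sideris, *Chaos and the continuum limit in the gravitational N-body problem. I*, arXiv:astro-ph/0103325.

[4] A. B. Nordmark, J. Sound Vib. **145**, 279 (1991).

[5] M. di Bernardo, C. J. Budd, A. R. Champneys and P. Kowalczyk, *Piecewise-smooth Dynamical Systems* (Springer, 2008).

[6] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[7] A. Avila, S. Crovisier and A. Wilkinson, *$C^1$ density of stable ergodicity*, arXiv:1709.04983.

[8] D. Burguet, *SRB measures for $C^\infty$ surface diffeomorphisms*, arXiv:2111.06651. Existence was also proved by J. Buzzi, S. Crovisier and O. Sarig, as discussed there.

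[9] J. S. Miller, Proc. Amer. Math. Soc. **140**, 1617 (2012); R. Pavlov, arXiv:1912.06315; M. Rosenfeld, arXiv:2204.00394.

[10] A. Cerqueira, C. G. Moreira and S. Romaña, arXiv:1711.03851.

[11] P. Massart, Ann. Probab. **18**, 1269 (1990).

[12] L.-S. Young, Ergodic Theory Dynam. Systems **2**, 109 (1982).

[13] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 7.6.

[14] F. Ledrappier and J.-M. Strelcyn, Ergodic Theory Dynam. Systems **2**, 203 (1982).

[15] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
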